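\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\II}{\mathbb I}
\newcommand{\HI}{\mathbb H_{\mathbb I}}
\newcommand{\nn}{\mathbf n}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Slice Dirac-regular functions via left multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Slice Dirac operator, octonions, Cauchy--Pompeiu formula, Fueter polynomials, Laurent series}
\subjclass[2020]{30G35, 17A35}

\begin{abstract}
We give a short, self-contained proof of the representation formula, the Cauchy--Pompeiu formula and the Taylor and Laurent expansions of Jin, Ren and Sabadini for the slice Dirac operator over octonions. The Cauchy kernel is treated as a left multiplication operator. Differentiating a smoothed kernel once gives the integral formula, and expanding the kernel along a line gives both series. No splitting lemma, associator identity or theorem of quaternionic analysis is needed. We also show that the Taylor series converges uniformly on the closed eight-dimensional ball when the function is $C^1$ there.
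\end{abstract}
\maketitle

\section{Introduction}

This article gives a simpler proof of the main results of Jin, Ren and Sabadini \cite{JRS} on the operator
\[
D_{\II}=\frac{\partial}{\partial x_0}+I\frac{\partial}{\partial x_1}+J\frac{\partial}{\partial x_2}+K\frac{\partial}{\partial x_3},
\]
which acts on octonion-valued functions on a quaternionic subalgebra $\HI$ of $\OO$. These results are a representation formula for slice functions, a Cauchy--Pompeiu formula, and Taylor and Laurent expansions for slice Dirac-regular functions.

The obstacle is that the values of the function do not associate with $\HI$. In \cite{JRS} the function is split as $G_1+e_4G_2$, with one Dirac-regular and one conjugate Dirac-regular part. The two parts are treated separately, and the expansion of the Cauchy kernel is taken from Sudbery \cite{Sud}. Ghiloni \cite{Ghi} then showed that the slice functions of \cite{JRS} are ordinary slice functions, and he obtained formulas valid on eight-dimensional open sets; see \cite{DRZY} for domains without axial symmetry.

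The closest proofs without a splitting are those of Xu and Sabadini \cite{XS} and of Huo, Ren and Xu \cite{HRX}, who work in more general settings. They prove a Gauss formula with an associator term and show by separate lemmas that this term vanishes for the Cauchy kernel. For the Taylor series they develop Fueter polynomials together with a Cauchy--Kovalevskaya extension. The corresponding theory for the operator in eight variables goes back to \cite{DS,LP,LZP}.

Here the octonionic analysis is reduced to two computations with the operators $L_u:a\mapsto ua$, whose composition is associative.
\begin{enumerate}
\item The Dirac operator, applied on either side to $L_{\bar u}/(|u|^2+\varepsilon^2)^2$, gives a multiple of a \emph{scalar} approximate identity. The Cauchy--Pompeiu formula is then one application of the divergence theorem, with no associator and no excised ball.
\item Along a line, the Cauchy kernel is a rational function of one variable. Eliminating $\partial/\partial x_0$ from its Taylor coefficients produces the Fueter polynomials, on either side of the kernel. This gives both halves of the Laurent series, with no basis theorem or extension theorem.
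\end{enumerate}
Apart from elementary facts about $\OO$, these steps use only calculus. Poisson's formula is used once, for convergence up to the boundary.

The individual devices are classical. Left multiplications make $\OO$ a Clifford module \cite{Baez}, and the scheme of the proof is that of Clifford analysis \cite{BDS}. Smoothing a fundamental solution is standard for the Laplacian \cite{Fol}. The elimination of $\partial/\partial x_0$ is the idea behind Fueter's variables; see \cite{Mal,Sud}. Our contribution is to combine them so that the extra machinery of the earlier proofs is not needed. The representation formula already has a short proof in \cite{JRS}, which we only condense.

Section 2 lists the facts about octonions that we use. Section 3 treats stem functions and the representation formula, and Section 4 the slice Dirac operator. The integral formulas are proved in Section 5 and the series expansions in Section 6. References to \cite{JRS} are to its arXiv version, in which two misprints are corrected in Remark \ref{misprints}.

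\section{Left multiplications}

The algebra $\OO$ is alternative and satisfies $|ua|=|u||a|$. By Artin's theorem \cite{Sch}, any two octonions generate an associative subalgebra. Hence
\begin{equation}\label{artin}
L_{\bar u}L_u=L_uL_{\bar u}=|u|^2\,\id,\qquad (L_u)^n=L_{u^n}\qquad(u\in\OO,\ n\ge0).
\end{equation}

Let $\mathcal N$ be the set of rows $\II=(I_0,I_1,I_2,I_3)=(1,I,J,K)$, where $I,J$ are orthogonal imaginary units and $K=IJ$. The entries of $\II$ are an orthonormal basis of a subalgebra $\HI\cong\mathbb H$, and every octonion lies in some $\HI$.

Throughout, we fix an arbitrary $\II\in\mathcal N$ and write $L_k=L_{I_k}$. A point $u\in\HI$ has real coordinates $u_0,\dots,u_3$ in this basis, and $\partial_0,\dots,\partial_3$ are the corresponding derivatives. Applying \eqref{artin} to $I_k$ and to $I_j+I_k$ gives
\begin{equation}\label{cliff}
L_k^2=-\id,\qquad L_jL_k=-L_kL_j\qquad(1\le j,k\le3,\ j\ne k).
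\end{equation}

\section{Stem functions and the representation formula}

Let $O(3)$ act on the last three coordinates of $\R^4$ and of $\OO^4$. An invariant open set $[\Omega]\subset\R^4$ determines the \emph{axially symmetric} set
\[
\Omega=\{\II'x^T:\II'\in\mathcal N,\ x\in[\Omega]\},
\]
and we put $\Omega_{\II}=\Omega\cap\HI$.

\begin{definition}[\cite{JRS}]
A map $F=(F_0,\dots,F_3):[\Omega]\to\OO^4$ is a \emph{stem function} if $F(gx)=gF(x)$ for all $g\in O(3)$. It induces the \emph{slice function}
\begin{equation}\label{slice}
f(\II'x^T)=\sum_{k=0}^3I'_kF_k(x)\qquad(\II'\in\mathcal N,\ x\in[\Omega]).
\end{equation}
\end{definition}

Nothing is lost by taking $[\Omega]$ invariant, since the rule $F(gx)=gF(x)$ extends a stem function from any open set to its orbit.

Put $r=(x_1^2+x_2^2+x_3^2)^{1/2}$. Coordinate reflections show that $F_2=F_3=0$ at $(x_0,r,0,0)$, and that $F_1=0$ there too if $r=0$. Rotating, we get for $r>0$
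\begin{equation}\label{radial}
F_0(x)=F_0(x_0,r,0,0),\qquad F_k(x)=\frac{x_k}{r}\,F_1(x_0,r,0,0)\quad(k=1,2,3),
\end{equation}
as in \cite[Theorem 1]{Ghi}. So the right side of \eqref{slice} depends only on the point $\II'x^T$.

Consider the matrices
\[
\sigma=(\sigma_{kl})_{k,l=0}^3=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\qquad M_{\II}=\tfrac14\big(\sigma_{kl}\bar I_k\big)_{k,l=0}^3 .
\]
The matrix $\sigma$ is symmetric and $\sigma^2=4\,\id$. For $q=\II x^T$ and $\II'\in\mathcal N$ set
\[
q^{(l)}=\sum_{k=0}^3\sigma_{kl}x_kI_k,\qquad
T_l=\frac14\sum_{k=0}^3\sigma_{kl}L_{I'_k}L_{\bar I_k}\qquad(l=0,\dots,3).
\]
The points $q^{(l)}$ are the points $q,\alpha(q),\beta(q),\gamma(q)$ of \cite{JRS}. Each $T_l$ is a real linear operator of norm at most $1$, independent of $x$.

\begin{theorem}[Representation formula]\label{rep}
Let $f$ be a slice function on $\Omega$, let $q=\II x^T\in\Omega$, and let $\mathcal F(q)$ be the column with entries $f(q^{(l)})$. Then $M_{\II}\mathcal F(q)=F(x)^T$, which does not depend on $\II$, and for every $\II'\in\mathcal N$
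\begin{equation}\label{repf}
f(\II'x^T)=\II'\big(M_{\II}\mathcal F(q)\big)=\sum_{l=0}^3T_lf(q^{(l)}).
\end{equation}
\end{theorem}

\begin{proof}
The stem property gives $f(q^{(l)})=\sum_k\sigma_{kl}L_kF_k(x)$. Since $\sigma^2=4\,\id$, we have $L_kF_k(x)=\frac14\sum_l\sigma_{kl}f(q^{(l)})$. Apply $L_{\bar I_k}=L_k^{-1}$ and substitute in \eqref{slice}.
\end{proof}

\section{The slice Dirac operator}

Let $f$ and $W$ be functions on an open subset of $\HI$, with values in $\OO$ and in $\mathrm{End}_{\R}(\OO)$ respectively. We write
\[
Df=D_{\II}f=\sum_{k=0}^3L_k\partial_kf,\qquad
DW=\sum_{k=0}^3L_k\,\partial_kW,\qquad
WD=\sum_{k=0}^3(\partial_kW)L_k .
\]

\begin{definition}[\cite{JRS}]
A slice function $f\in C^1(\Omega)$ is \emph{slice Dirac-regular} if its stem function $F=(F_0,\vec F)$, which is $C^1$ by Theorem \ref{rep}, satisfies
\begin{equation}\label{system}
\partial_0F_0-\operatorname{div}\vec F=0,\qquad \nabla F_0+\partial_0\vec F+\operatorname{curl}\vec F=0
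\end{equation}
(the vector operations act in $x_1,x_2,x_3$).
\end{definition}

\begin{lemma}\label{reg}
A slice Dirac-regular function satisfies $Df=0$ on $\Omega_{\II}$.
\end{lemma}

\begin{proof}
By \eqref{radial} and continuity, $\partial_jF_k=\partial_kF_j$ for $j,k\ge1$. Thus $\operatorname{curl}\vec F=0$, and by \eqref{cliff} and \eqref{system}
\[
Df=\sum_{j,k=0}^3L_jL_k\partial_jF_k
=\partial_0F_0-\operatorname{div}\vec F+\sum_{k=1}^3L_k(\partial_kF_0+\partial_0F_k)=0.\qedhere
\]
\end{proof}

\section{Integral formulas}

Let $U\subset\HI$ be a bounded open set with piecewise smooth boundary and exterior unit normal $\nn\in\HI$. For $W$ and $f$ of class $C^1(\overline U)$, the divergence theorem for the field $(WL_kf)_{k=0}^3$ reads
\begin{equation}\label{green}
\int_{\partial U}W(\nn f)\,dS=\int_U\big((WD)f+W(Df)\big)\,dm .
\end{equation}

For $u\in\HI$ and $\varepsilon\ge0$ put
\[
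E_\varepsilon(u)=\frac{L_{\bar u}}{2\pi^2(|u|^2+\varepsilon^2)^2},\qquad
V(u)=\frac{\bar u}{2\pi^2|u|^4},\qquad E=E_0=L_V,
\]
where $u\ne0$ if $\varepsilon=0$. Then
\[
2\pi^2\,\partial_kE_\varepsilon=\frac{L_{\bar I_k}}{(|u|^2+\varepsilon^2)^2}-\frac{4u_kL_{\bar u}}{(|u|^2+\varepsilon^2)^3}.
\]
Multiply by $L_k$ on either side and sum over $k$. Since $\sum_ku_kL_k=L_u$, \eqref{artin} gives
\begin{equation}\label{key}
E_\varepsilon D=DE_\varepsilon=\varphi_\varepsilon\,\id,\qquad
\varphi_\varepsilon(u)=\frac{2\varepsilon^2}{\pi^2(|u|^2+\varepsilon^2)^3}.
\end{equation}
In particular, $ED=DE=0$ away from the origin.

\begin{theorem}[Cauchy--Pompeiu formula]\label{CP}
For every $f\in C^1(\overline U,\OO)$,
\[
\int_{\partial U}V(\xi-q)(\nn f)\,dS(\xi)-\int_UV(\xi-q)(Df)\,dm(\xi)=
\begin{cases}f(q),&q\in U,\\0,&q\in\HI\setminus\overline U.\end{cases}
\]
\end{theorem}

\begin{proof}
For $\varepsilon>0$, \eqref{green} and \eqref{key} give
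\[
\int_{\partial U}E_\varepsilon(\xi-q)(\nn f)\,dS-\int_UE_\varepsilon(\xi-q)(Df)\,dm=\int_U\varphi_\varepsilon(\xi-q)f(\xi)\,dm .
\]
Let $\varepsilon\to0$. On the left use dominated convergence: $\|E_\varepsilon\|\le|V|$, and $|V|$ is locally integrable on $\HI$. On the right, $\varphi_\varepsilon(u)=\varepsilon^{-4}\varphi_1(u/\varepsilon)$ is an approximate identity, because $\int\varphi_1\,dm=4\int_0^\infty r^3(1+r^2)^{-3}\,dr=1$.
\end{proof}

\begin{corollary}\label{CPslice}
Let $f$ be a slice function on a bounded axially symmetric set $\Omega$, with $\partial\Omega_{\II}$ piecewise smooth and $f\in C^1(\overline{\Omega_{\II}})$. For $q=\II x^T\in\Omega_{\II}$ and $\II'\in\mathcal N$,
\[
f(\II'x^T)=\int_{\partial\Omega_{\II}}\mathcal V(\xi,q,\II')(\nn f)\,dS-\int_{\Omega_{\II}}\mathcal V(\xi,q,\II')(Df)\,dm,
\]
where $\mathcal V(\xi,q,\II')=\sum_lT_lL_{V(\xi-q^{(l)})}$. If $f$ is slice Dirac-regular, the volume integral vanishes, both here and in Theorem \ref{CP} with $U=\Omega_{\II}$.
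\end{corollary}

\begin{proof}
Insert Theorem \ref{CP} at the four points $q^{(l)}$ into \eqref{repf}. The last claim is Lemma \ref{reg}.
\end{proof}

The operator $\mathcal V$ is the slice Cauchy kernel of \cite{JRS} written out, so we have proved \cite[Theorems 5.1 and 5.4, Corollary 5.2]{JRS}.

\section{Taylor and Laurent series}

For $\alpha\in\mathbb N^3$ put $\partial_\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}\partial_3^{\alpha_3}$ and $V_\alpha=\partial_\alpha V$. For $u\in\HI$ put $z_k=u_k-u_0I_k$. The Fueter polynomials are defined by
\[
(t_1z_1+t_2z_2+t_3z_3)^n=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,t^\alpha P_\alpha(u)\qquad(t\in\R^3).
\]
Thus $P_\alpha$ is the average of all ordered products in which $z_k$ occurs $\alpha_k$ times, as in \cite{JRS}. By \eqref{artin}, the same identity holds for operators:
\begin{equation}\label{gen}
(t_1L_{z_1}+t_2L_{z_2}+t_3L_{z_3})^n=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,t^\alpha L_{P_\alpha(u)} .
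\end{equation}
The base on the left is $\sum_kt_ku_k\,\id-u_0\tau$, where $\tau=\sum_kt_kL_k$, and it commutes with $\tau$. So $\partial_0$ and $\sum_{k\ge1}(\partial_k\,\cdot\,)L_k$ give opposite results on its powers. Comparing coefficients, and differentiating $ED=0$, we get
\begin{equation}\label{right}
L_{P_\alpha}D=0,\qquad L_{V_\alpha}D=0 .
\end{equation}

\begin{lemma}\label{kernel}
For $u,v\in\HI$ with $|u|<|v|$,
\[
E(v-u)=\sum_{n=0}^\infty\sum_{|\alpha|=n}\frac{(-1)^n}{\alpha!}L_{P_\alpha(u)}L_{V_\alpha(v)}
=\sum_{n=0}^\infty\sum_{|\alpha|=n}\frac{(-1)^n}{\alpha!}L_{V_\alpha(v)}L_{P_\alpha(u)} .
\]
In both series the $n$th term has norm at most $\pi^{-2}\binom{n+3}3|u|^n|v|^{-n-3}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|v-tu|^2=|v|^2(1-\lambda t)(1-\bar\lambda t)$ for real $t$, where $\lambda\in\mathbb C$ and $|\lambda|=|u|/|v|<1$. Hence
\[
E(v-tu)=\frac{L_{\bar v}-tL_{\bar u}}{2\pi^2|v|^4(1-\lambda t)^2(1-\bar\lambda t)^2}.
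\]
This equals its Taylor series in $t$ for $|t|\le1$, and comparison with $(1-|\lambda|t)^{-4}$ gives the stated bound for the $n$th coefficient. That coefficient is $\frac{(-1)^n}{n!}\partial_u^nE(v)$, where $\partial_u=\sum_{k=0}^3u_k\partial_k$ and $u$ is held fixed.

Let $W$ be $E$ or any of its derivatives. Using $DW=0$, or $WD=0$, to eliminate $\partial_0W$, we find
\[
\partial_uW=\sum_{k=1}^3L_{z_k}\,\partial_kW=\sum_{k=1}^3(\partial_kW)L_{z_k}.
\]
Iterate either identity $n$ times, and use \eqref{gen} with the commuting symbols $\partial_k$ in place of $t_k$. This gives
\[
\frac1{n!}\partial_u^nE=\sum_{|\alpha|=n}\frac1{\alpha!}L_{P_\alpha(u)}\,\partial_\alpha E
=\sum_{|\alpha|=n}\frac1{\alpha!}(\partial_\alpha E)L_{P_\alpha(u)} .\qedhere
\]
\end{proof}

Fix $c\in\HI$. Let $S_\rho$ be the sphere $|\xi-c|=\rho$ in $\HI$, with normal $\nn=(\xi-c)/\rho$.

\begin{theorem}[Laurent and Taylor series]\label{series}
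Let $U\subset\HI$ be open, and let $f\in C^1(U,\OO)$ satisfy $Df=0$.
\begin{enumerate}
\item If $U=\{R_1<|q-c|<R_2\}$, where $0\le R_1<R_2\le\infty$, then
\[
A_\alpha=\frac{(-1)^{|\alpha|}}{\alpha!}\int_{S_\rho}V_\alpha(\xi-c)(\nn f)\,dS,\quad
B_\alpha=\frac{(-1)^{|\alpha|}}{\alpha!}\int_{S_\rho}P_\alpha(\xi-c)(\nn f)\,dS
\]
do not depend on $\rho\in(R_1,R_2)$, and
\[
f(q)=\sum_{n=0}^\infty\sum_{|\alpha|=n}\big[P_\alpha(q-c)A_\alpha+V_\alpha(q-c)B_\alpha\big].
\]
\item If $U=\{|q-c|<R\}$, then
\[
f(q)=\sum_{n=0}^\infty\sum_{|\alpha|=n}P_\alpha(q-c)\frac{\partial_\alpha f(c)}{\alpha!}.
\]
\end{enumerate}
Both series in $n$ converge absolutely and uniformly on compact subsets of $U$.
\end{theorem}

\begin{proof}
(1) Independence of $\rho$ follows from \eqref{green} and \eqref{right} on the region between two spheres. Given a compact subset of $U$, enclose it strictly between $S_{r_1}$ and $S_{r_2}$, with $R_1<r_1<r_2<R_2$. Put $u=q-c$ and $v=\xi-c$. Since $E$ is odd, Theorem \ref{CP} gives
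\[
f(q)=\int_{S_{r_2}}E(v-u)(\nn f)\,dS+\int_{S_{r_1}}E(u-v)(\nn f)\,dS .
\]
In the first integral use the first series of Lemma \ref{kernel}. In the second use the second series, with $u$ and $v$ exchanged. The bound in the lemma justifies termwise integration and gives the asserted convergence. In each term the leftmost operator depends only on $u$, so it comes out of the integral. This proves (1).

(2) Here Theorem \ref{CP} gives the same formula without the inner sphere, so only the terms $P_\alpha A_\alpha$ occur. Differentiating that formula at $q=c$ gives $\partial_\alpha f(c)=\alpha!A_\alpha$.
\end{proof}

If $0<R_i<\infty$ and $f$ is continuous up to $S_{R_i}$, we may let $\rho\to R_i$. So the coefficients can also be computed on the boundary spheres, as in \cite{JRS}.

\begin{corollary}\label{serslice}
Let $f$ be slice Dirac-regular on $\Omega$, and let $U\subset\Omega_{\II}$ be a shell or a ball centered at $c$. Let $q=\II x^T$ be such that all four points $q^{(l)}$ lie in $U$. For $\II'\in\mathcal N$ put
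\[
\mathcal P_\alpha=\sum_{l=0}^3T_lL_{P_\alpha(q^{(l)}-c)},\qquad
\mathcal V_\alpha=\sum_{l=0}^3T_lL_{V_\alpha(q^{(l)}-c)} .
\]
Then, for the shell and the ball respectively,
\[
f(\II'x^T)=\sum_{n=0}^\infty\sum_{|\alpha|=n}\big[\mathcal P_\alpha A_\alpha+\mathcal V_\alpha B_\alpha\big],\qquad
f(\II'x^T)=\sum_{n=0}^\infty\sum_{|\alpha|=n}\mathcal P_\alpha\frac{\partial_\alpha f(c)}{\alpha!}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{reg}, Theorem \ref{series} applies at each $q^{(l)}$. Insert the four series into \eqref{repf}.
\end{proof}

\begin{remark}\label{misprints}
These are Theorems 6.4 and 6.5 of \cite{JRS}, with two misprints corrected.

First, $A_\alpha$ and $B_\alpha$ are printed there with $q$ in place of the integration variable and without the factor $1/\alpha!$. The factor is forced by the normalization of $P_\alpha$.

Second, the range of $q$ is printed as the union of $U$ with its symmetrized set, whereas the proofs there use the intersection. The intersection is our condition on the $q^{(l)}$. With the union the statement is false. Take $f(q)=\bar q/|q|^4$, $c=q=I$, $R=\frac12$ and $\II'=(1,-I,J,-K)$. Then $T_l=\delta_{l2}\,\id$ and $q^{(2)}=-I$. So the series is the Taylor series of $f((1-2t)I)=-I(1-2t)^{-3}$ evaluated at $t=1$, and it diverges. For $\II'=\II$ we have $T_l=\delta_{l0}\,\id$, and the expansions hold on all of $U$ by Theorem \ref{series}.
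\end{remark}

One assertion of \cite{JRS} remains. Theorem 6.1 there states uniform convergence on the whole ball of a slice when $f$ is $C^1$ up to the boundary, although its proof gives this only on smaller balls. Remark 6.3 there asks about the eight-dimensional ball, and expansions on eight-dimensional neighborhoods were later obtained in \cite{Ghi}. We prove uniform convergence on the closed eight-dimensional ball. On one slice this belongs to the classical theory of Laplace series \cite{Kalf,Rag}, but a direct proof is short.

Let $B$ be the unit ball of $\OO$ and let $f$ be slice Dirac-regular on $B$. For $q\in\HI$ put
\[
f_n(q)=\sum_{|\alpha|=n}P_\alpha(q)\frac{\partial_\alpha f(0)}{\alpha!},\qquad \Sigma_Nf=\sum_{n<N}f_n .
\]
By Theorem \ref{series}, $f_n(q)$ is the coefficient of $t^n$ in $f(tq)$. It therefore does not depend on the slice containing $q$, and $f_n$ is defined on all of $\OO$.

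\begin{theorem}\label{uniform}
If in addition $f\in C^1(\overline B)$, then $\Sigma_Nf\to f$ uniformly on $\overline B$.
\end{theorem}

\begin{proof}
We first work in $\HI$, and $\|\cdot\|$ denotes the supremum over $\overline{B_{\II}}$. In this part we use only that $f\in C^1(\overline{B_{\II}})$ and $Df=0$. The function $f$ is smooth in $B_{\II}$ by Theorem \ref{CP}. It is harmonic, since \eqref{cliff} gives $\sum_kL_{\bar I_k}\partial_kD=\Delta$. So $g(u)=f(u)+\sum_{k=0}^3u_k\partial_kf(u)$ is harmonic in $B_{\II}$ and continuous on the closure.

Let $|q|=|\xi|=1$, let $\theta$ be the angle between $q$ and $\xi$, and let $0\le t<1$. Poisson's formula says
\[
g(tq)=\frac1{2\pi^2}\int_{|\xi|=1}\frac{1-t^2}{|\xi-tq|^4}\,g(\xi)\,dS .
\]
The left side is the $t$-derivative of $tf(tq)$, and the kernel is the $t$-derivative of $t|\xi-tq|^{-2}$. Integrating from $0$, we get
\[
f(tq)=\frac1{2\pi^2}\int_{|\xi|=1}\frac{g(\xi)}{|\xi-tq|^2}\,dS
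=\sum_{n=0}^\infty\frac{t^n}{2\pi^2}\int_{|\xi|=1}\frac{\sin(n+1)\theta}{\sin\theta}\,g(\xi)\,dS .
\]
This identifies $f_n(q)$. Since $|\sum_{n<N}\sin(n+1)\theta|\le1/\sin(\theta/2)$, it follows that
\[
|\Sigma_Nf(q)|\le\frac{\|g\|}{2\pi^2}\int_0^\pi\frac{4\pi\sin^2\theta}{\sin\theta\,\sin(\theta/2)}\,d\theta=\frac8\pi\|g\| .
\]
Applying this to the dilates $f^\rho(u)=f(\rho u)$, $0\le\rho\le1$, gives $\|\Sigma_Nf\|\le\frac8\pi\|g\|$. Now use this bound with $f-f^\rho$ in place of $f$:
\[
\|f-\Sigma_Nf\|\le\|f-f^\rho\|+\|f^\rho-\Sigma_Nf^\rho\|+\tfrac8\pi\|g-g^\rho\| .
\]
For fixed $\rho<1$ the middle term tends to $0$ as $N\to\infty$, by Theorem \ref{series}. The other two tend to $0$ as $\rho\to1$, by uniform continuity. Hence $\|f-\Sigma_Nf\|\to0$.

Finally, \eqref{repf} holds on $\overline B$ by continuity. It also holds for each $f_n$, as we see by replacing $x$ with $tx$ and comparing coefficients. Since $\|T_l\|\le1$,
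\[
\sup_{\overline B}|f-\Sigma_Nf|\le4\|f-\Sigma_Nf\|\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
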